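\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\me{\mathcal{E}}
\newcommand\mf{\mathcal{F}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Fulton's conjecture by a rank argument]{An Elementary Proof of a Conjecture of Fulton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulton's conjecture, first proved by Knutson, Tao and Woodward, says
that a Littlewood--Richardson coefficient equals one if and only if it
equals one after the weights are stretched. We deduce it, together
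with the saturation theorem, from a single induction on the dimension
of a vector space. The argument is mostly linear algebra, and uses no
honeycombs, Schubert calculus or moduli spaces.
\end{abstract}
\maketitle

\section{Introduction}
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r\geq 0)$, let
$|\lambda|=\sum_a\lambda_a$, and let $V_\lambda$ be the irreducible
representation of $\GL(r)$ with highest weight $\lambda$. Write
$c^\lambda_{\mu,\nu}$ for the multiplicity of $V_\lambda$ in
$V_\mu\otimes V_\nu$. Fulton's conjecture is the assertion that, for
each integer $N\geq 1$,
\begin{equation}\label{fulton}
c^{\lambda}_{\mu,\nu}=1\iff c^{N\lambda}_{N\mu,N\nu}=1.
\end{equation}
We prove it for any number of tensor factors. We also prove the
saturation theorem, which is needed for the implication from right to
left.

\begin{theorem}\label{main}
Let $\lambda^1,\dots,\lambda^s$ be partitions with at most $r$ parts
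such that $\sum_j|\lambda^j|=rq$ for an integer $q$. Put
$$P(N)=\dim\,(V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^s})^{\SL(r)}.$$
Then for each $N\geq 1$:
\begin{enumerate}
\item[(a)] if $P(N)\neq 0$, then $P(1)\neq 0$;
\item[(b)] $P(1)=1$ if and only if $P(N)=1$.
\end{enumerate}
\end{theorem}

To obtain \eqref{fulton} we may assume $|\lambda|=|\mu|+|\nu|$, as
otherwise both coefficients vanish. Take $q=\lambda_1$ and the three
partitions $\mu$, $\nu$ and $(q-\lambda_r,\dots,q-\lambda_1)$. Then
$P(N)=c^{N\lambda}_{N\mu,N\nu}$.

Saturation is due to Knutson and Tao \cite{KT}, and \eqref{fulton} to
Knutson, Tao and Woodward \cite{KTW}; both proofs use honeycombs.
Geometric proofs were found by Belkale \cite{B2,B3}, and versions for
quivers are in \cite{DW1,DW2}. Ressayre \cite{R} gave a short deduction
of the forward implication in \eqref{fulton} from the description of
the facets of the Horn cone. Belkale, Kumar and Ressayre \cite{BKR}
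obtained it from Schubert calculus, Kleiman transversality and
Zariski's main theorem. These last two papers quote saturation for the
converse.

The closest predecessor of our argument is Belkale's proof \cite{B3},
as simplified by Sherman \cite{Sh} with a technique of Schofield
\cite{Sc2}; see \cite[\S 7]{BVW} for an account. We keep their plan,
which is to show that a unique invariant has no semistable zero by
writing it as a determinant and passing to the kernel $S$ of a linear
map. They carry out this plan with a projective quotient, dimension
counts on irreducible parameter spaces of maps, and a previously
established form of Horn's conjecture.

Here the parameter spaces are replaced by two operations on a matrix of
maximal rank: moving one vector along a line (Lemma \ref{rank}), and
moving the flags by $\GL(S)^s$. The inductive statement, Proposition
\ref{key}, is arranged so that one proof yields both saturation and
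Fulton's conjecture, and no form of Horn's conjecture is assumed.
Unique factorization takes the place of the quotient. The other
standard facts we use are complete reducibility, the decomposition
\eqref{PW} of the regular functions on a group, the Nullstellensatz,
and the completeness of Grassmannians.

\subsection{Conventions}
\begin{itemize}
\item Vector spaces such as $V$ and $S$ are complex and finite
dimensional. The topology is the Zariski topology.
\item Integers $s,m\geq 1$ and $q\geq 0$ are fixed, and $Q=\CC^q$. The
index $j$ runs from $1$ to $s$, and the index $b$ from $1$ to $m$.
\item A point of $Q^{sm}$ is written $u=(u^j_b)$, with $u^j_b\in Q$.
\end{itemize}

\section{Some linear algebra}
\subsection{Configurations}
A \emph{configuration} $\mf=(F^j_b)$ in a vector space $V$ consists of
$s$ chains of subspaces
$$V\supseteq F^j_1\supseteq F^j_2\supseteq\dots\supseteq F^j_m.$$
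The group $\GL(V)^s$ moves the chains independently:
$g\mf=(g^jF^j_b)$. An orbit is determined by the numbers $\dim F^j_b$,
so there are finitely many orbits. A subspace $S\subseteq V$ carries
the induced configuration $\mf\cap S=(F^j_b\cap S)$.

\begin{definition}
A configuration $\mf$ in $V$ is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{j,b}\dim(F^j_b\cap S)\leq q\dim S
\quad\text{for every subspace }S\subseteq V.
\end{equation}
\end{definition}

When equality holds for $S=V$, this is the usual semistability of a
parabolic vector space. We do not require equality, so admissibility
passes from $\mf$ to every $\mf\cap S$.

\begin{lemma}\label{open}
For any $\mf$, the set of $g\in\GL(V)^s$ such that $g\mf$ is admissible
is open.
\end{lemma}
\begin{proof}
The functions $\dim(g^jF^j_b\cap S)$ are upper semicontinuous on
$\GL(V)^s\times\Gr(d,V)$. So for each $d$ the pairs $(g,S)$ violating
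\eqref{adm} form a closed set. Its projection to $\GL(V)^s$ is closed
because $\Gr(d,V)$ is complete.
\end{proof}

\subsection{Maps of maximal rank}
For a configuration $\mf$ in $V$ and $u\in Q^{sm}$, define
$$M(\mf,u):\bigoplus_{j,b}F^j_b\longrightarrow V\otimes Q,\qquad
(v^j_b)\longmapsto\sum_{j,b}v^j_b\otimes u^j_b.$$
If we identify $g^jF^j_b$ with $F^j_b$ by means of $g^j$, the matrix of
$M(g\mf,u)$ is polynomial in $(g,u)$. Hence injectivity of $M(g\mf,u)$,
or any lower bound on its rank, is an open condition on $(g,u)$.

The next lemma is a form of Sherman's comparison of $H^1$ groups
\cite[\S 3]{Sh}. We prove it by the classical perturbation argument for
spaces of matrices of bounded rank (cf.\ \cite{F}).

\begin{lemma}\label{rank}
Let $U\subseteq Q^{sm}$ be open, and suppose that $u\in U$ maximizes
the rank of $M(\mf,\cdot)$ on $U$. Let $\phi$ be a linear form on
$V\otimes Q$ which vanishes on the image of $M(\mf,u)$, and put
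$$S=\{v\in V\mid \phi(v\otimes Q)=0\}.$$
Then $\ker M(\mf,u)=\ker M(\mf\cap S,u)$.
\end{lemma}
\begin{proof}
We must show that if $v=(v^j_b)\in\ker M(\mf,u)$, then every $v^j_b$
lies in $S$. Suppose instead that $\phi(v^j_b\otimes w)\neq0$ for some
$j$, $b$ and $w\in Q$. Let $u(t)$ be obtained from $u$ by adding $tw$
to the single vector $u^j_b$, and put $M_t=M(\mf,u(t))$. Then
$M_tv=t\,v^j_b\otimes w$.

Choose $y_1,\dots,y_\rho$ such that the $M_0y_i$ form a basis of the
image of $M_0$. The vectors
$$M_ty_1,\ \dots,\ M_ty_\rho,\ v^j_b\otimes w$$
are independent for $t=0$, since $\phi$ then kills all but the last.
So for all but finitely many $t$ they are independent and $u(t)\in U$.
For $t\neq0$ they lie in the image of $M_t$. This contradicts the
maximality of $\rho=\rk M_0$.
\end{proof}

\section{The setting for the proof}\label{setting}
Let $\lambda^1,\dots,\lambda^s$ and $q$ be as in Theorem \ref{main},
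and take $m\geq\max_j\lambda^j_1$. The material of this section is
standard.

\subsection{Invariants as functions}
Let $G=\GL(r)^s$. For $x=(x^1,\dots,x^s)\in G$, let $x^j_a\in\CC^r$ be
the $a$th column of $x^j$. Let $B\subseteq G$ be the group of tuples of
upper triangular matrices, with the character
$\chi(\beta)=\prod_{j,a}(\beta^j_{aa})^{\lambda^j_a}$. For $N\geq0$,
let $A_N$ be the space of regular functions $h$ on $G$ such that
\begin{align}
h(x\beta)&=\chi(\beta)^N h(x) &&(\beta\in B),\label{right}\\
h(\gamma x^1,\dots,\gamma x^s)&=(\det\gamma)^{Nq}\,h(x)
&&(\gamma\in\GL(r)).\label{left}
\end{align}
The matrix coefficients $x\mapsto\xi(xw)$ give a decomposition
\begin{equation}\label{PW}
\CC[G]=\bigoplus_W W^*\otimes W
\end{equation}
over the irreducible rational representations $W$ of $G$
\cite[Theorem 4.2.7]{GW}. So the solutions of \eqref{right} are the
functions $\xi(xw)$, where $w$ is a fixed highest weight vector of
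$W=\bigotimes_jV_{N\lambda^j}$ and $\xi\in W^*$. They satisfy
\eqref{left} for scalar $\gamma$, because $\sum_j|\lambda^j|=rq$. Thus
\eqref{left} says exactly that $\xi$ is $\SL(r)$-invariant, and by
complete reducibility
$$\dim A_N=P(N),\qquad A_0=\CC.$$

\subsection{Invariants and admissibility}
To $x\in G$ we attach the configuration $\mf_x$ in $\CC^r$ given by
$$F^j_b=\operatorname{span}\{x^j_a\mid \lambda^j_a\geq b\}.$$
These configurations form a single $G$-orbit $X_\lambda$. Each $F^j_b$
is spanned by an initial segment of the columns of $x^j$, so
$\mf_{x\beta}=\mf_x$ for $\beta\in B$. The following is the easy half
of the Hilbert--Mumford criterion.

\begin{lemma}\label{HM}
If $h(x)\neq0$ for some $h\in A_N$ with $N\geq1$, then $\mf_x$ is
admissible.
\end{lemma}
\begin{proof}
Let $S\subseteq\CC^r$ have dimension $d$. Let $K^j$ be the set of the
$d$ indices $a$ at which
$\dim(S\cap\operatorname{span}\{x^j_1,\dots,x^j_a\})$ increases. After
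replacing $x$ by a suitable $x\beta$, we may assume that $x^j_a\in S$
for $a\in K^j$. The left side of \eqref{adm} equals
$\omega=\sum_j\sum_{a\in K^j}\lambda^j_a$.

For $t\neq0$, let $\gamma_t$ act by $t$ on $S$ and by $1$ on a fixed
complement. Let $y^j(t)$ be the matrix $\gamma_tx^j$ with the columns
indexed by $K^j$ divided by $t$. Its entries are polynomials in $t$,
and its determinant is the nonzero constant $\det x^j$. Hence $h(y(t))$
is a polynomial in $t$. By \eqref{right} and \eqref{left} it equals
$t^{N(qd-\omega)}h(x)$, so $\omega\leq qd$.
\end{proof}

\subsection{A determinantal invariant}\label{det}
We use a version of the determinants of Schofield \cite{Sc1} and
Belkale \cite{B1}. Let $\Theta(x,u)$ be the determinant of the $rq$
vectors
$$x^j_a\otimes u^j_b\in\CC^r\otimes Q\qquad(b\leq\lambda^j_a),$$
taken in a fixed order. These are the columns of a square matrix
representing $M(\mf_x,u)$. Therefore
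\begin{equation}\label{theta}
\Theta(x,u)\neq0\iff M(\mf_x,u)\text{ is injective}
\iff M(\mf_x,u)\text{ is surjective}.
\end{equation}
Replacing $x$ by $x\beta$ transforms the vectors with given $(j,b)$ by
a triangular matrix of determinant
$\prod_{a:\lambda^j_a\geq b}\beta^j_{aa}$, so it multiplies $\Theta$ by
$\chi(\beta)$. Replacing every $x^j$ by $\gamma x^j$ multiplies
$\Theta$ by $\det(\gamma\otimes1)=(\det\gamma)^q$. Hence
$\Theta(\cdot,u)\in A_1$ for every $u$.

\section{Proof of Fulton's conjecture}
\subsection{The induction}
For saturation we will apply the next proposition with $Z=X$, in which
case hypothesis \eqref{hyp} holds trivially. For Fulton's conjecture,
$Z$ will be the zero set of the unique invariant.

\begin{proposition}\label{key}
Let $X$ be a $\GL(V)^s$-orbit of configurations in a vector space $V$,
let $Z\subseteq X$ be a subset containing an admissible configuration,
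and let $U\subseteq Q^{sm}$ be nonempty and open. Assume that for all
$(\mf,u)\in X\times U$,
\begin{equation}\label{hyp}
M(\mf,u)\text{ is not surjective}\ \Longrightarrow\ \mf\in Z.
\end{equation}
Then $M(\mf,u)$ is injective for some $(\mf,u)\in Z\times U$.
\end{proposition}
\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Let
$d<\dim V$, and let $Y$ be an orbit of configurations in $\CC^d$ which
contains an admissible one. The induction hypothesis, applied with
$X=Z=Y$, gives $\me_Y\in Y$ such that the open set
$\{u\mid M(\me_Y,u)\text{ is injective}\}$ is nonempty. There are
finitely many pairs $(d,Y)$, so we may shrink $U$ to lie in all these
open sets. We then have:
\begin{enumerate}
\item[$(*)$] If $\me$ is an admissible configuration in a space $S$
with $\dim S<\dim V$, and $u\in U$, then $M(g\me,u)$ is injective for
some $g\in\GL(S)^s$.
\end{enumerate}

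Among the pairs $(\mf,u)\in Z\times U$ with $\mf$ admissible, choose
one for which $\rho=\rk M(\mf,u)$ is largest. If $M(\mf,u)$ is
surjective, then it is injective, by \eqref{adm} for $S=V$, and we are
done. Otherwise a nonzero linear form $\phi$ vanishes on its image. Put
$$S=\{v\in V\mid\phi(v\otimes Q)=0\}\subsetneq V.$$

Let $\GL(S)$ act on $V$ by fixing a chosen complement of $S$ pointwise.
For $g\in\GL(S)^s$ we have $(g\mf)\cap S=g(\mf\cap S)$. Also
$g^jv-v\in S$ for all $v\in V$, so
$\phi(g^jv\otimes u^j_b)=\phi(v\otimes u^j_b)$. Thus $\phi$ vanishes on
the image of $M(g\mf,u)$ as well, and \eqref{hyp} gives
$$g\mf\in Z\quad\text{for every }g\in\GL(S)^s.$$
Consider the following open conditions on $g\in\GL(S)^s$ (see Lemma
\ref{open} for the first):
\begin{enumerate}
\item[(i)] $g\mf$ is admissible;
\item[(ii)] $\rk M(g\mf,u)\geq\rho$;
\item[(iii)] $M(g(\mf\cap S),u)$ is injective.
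\end{enumerate}
The first two hold for $g=1$, and the third holds for some $g$ by
$(*)$. Since $\GL(S)^s$ is irreducible, some $g$ satisfies all three.
By (i), (ii) and the choice of $\rho$, the point $u$ maximizes the rank
of $M(g\mf,\cdot)$ on $U$. Lemma \ref{rank} and (iii) now give
\[\ker M(g\mf,u)=\ker M(g(\mf\cap S),u)=0.\qedhere\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
(a) Suppose $A_N\neq0$. By Lemma \ref{HM}, $X_\lambda$ contains an
admissible configuration. Proposition \ref{key} with $X=Z=X_\lambda$,
together with \eqref{theta}, shows that $\Theta$ is not identically
zero. Since $\Theta(\cdot,u)\in A_1$ for all $u$, we get $A_1\neq0$.

\smallskip
(b) Suppose $P(N)=1$. By (a) there is a nonzero $f\in A_1$.
Multiplication by $f^{N-1}$ embeds $A_1$ in $A_N$, so $P(1)=1$.

Conversely, suppose $A_1=\CC f$ with $f\neq0$. Then
$$\Theta(x,u)=f(x)\,e(u)$$
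for a polynomial $e$, and $e\neq0$ by the proof of (a) with $N=1$. Put
$$X=X_\lambda,\qquad Z=\{\mf_x\mid f(x)=0\},\qquad U=\{u\mid e(u)\neq0\}.$$
By \eqref{theta}, hypothesis \eqref{hyp} holds, but $M(\mf,u)$ is never
injective for $\mf\in Z$. So by Proposition \ref{key}, $Z$ contains no
admissible configuration. Lemma \ref{HM} then gives
\begin{equation}\label{vanish}
f(x)=0\ \Longrightarrow\ h(x)=0
\quad\text{for all }h\in A_n\text{ and all }n\geq1.
\end{equation}

Let $0\neq h\in A_N$. We claim that $f^N$ divides $h$ in $\CC[G]$. This
ring is a localization of a polynomial ring, so it has unique
factorization. If the claim fails, choose a prime factor $p$ of $f$ for
which $\ord_ph/\ord_pf$ is smallest, and put $k=\ord_ph$ and
$\ell=\ord_pf$. Then $k<N\ell$. By the choice of $p$, the function
$h^\ell/f^k$ is regular and is not divisible by $p$. By the
Nullstellensatz it is nonzero at some zero of $p$, which is also a zero
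of $f$. But it belongs to $A_{N\ell-k}$, and this contradicts
\eqref{vanish}.

Therefore $h/f^N\in A_0=\CC$. So $A_N=\CC f^N$, and $P(N)=1$. \qed

\end{document}
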